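\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Vm}{\mathcal{V}}
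\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\mf}{\mathfrak{m}}

\begin{document}

\title[The Gagliardi--Hofscheier inequality]
{A short proof of the Gagliardi--Hofscheier inequality\\
for symmetric and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Gagliardi and Hofscheier introduced an invariant $\wp(X)$ of a
  complete spherical variety $X$. For symmetric varieties they proved
  that it is at most $\dim X-\rank X$ and that this bound is attained
  exactly when $X$ is toric. The known extension to all spherical
  varieties relies on the characterization of toric varieties by
  complexity and on the classification of multiplicity-free spaces. We
  give a short proof of the general statement which needs neither. It
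  compares Brion's volume form with a logarithmic form obtained from
  one blow-up of the spectrum of the Cox ring. We also deduce the
  generalized Mukai conjecture for $\Q$-factorial Gorenstein spherical
  Fano varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a Gorenstein Fano variety $X$ over $\C$ with Picard number
$\rho_X$. Its \emph{pseudo-index} $\iota_X$ is the least anticanonical
degree of a rational curve in $X$. Bonavero, Casagrande, Debarre, and
Druel strengthened a conjecture of Mukai as follows.

\begin{conj}[{\cite{BCDD03}}]
  \label{conj:mukai}
  Every smooth Fano variety $X$ satisfies
  $\rho_X(\iota_X-1)\le\dim X$, and equality characterizes
  $(\Pd^{\iota_X-1})^{\rho_X}$.
\end{conj}

The toric case is due to Casagrande (see~\cite{Cas06}) and the
horospherical case to Pasquier (see~\cite{Pas10}). Gagliardi and
Hofscheier (see~\cite{GH17}) reduced the spherical case to a bound for
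a linear program, which we now describe.

Let $G$ be a connected reductive group with Borel subgroup $B$, and
let $X$ be a \emph{spherical variety}, that is, a normal irreducible
$G$-variety on which $B$ has a dense orbit. The weights of the
$B$-eigenvectors in $\C(X)$ form a lattice $\Mm$, whose rank is
written $\rank X$. The eigenvector $f_\chi$ of weight $\chi\in\Mm$ is
unique up to a scalar. The set $\Delta$ of $B$-invariant prime
divisors is finite, and each $D\in\Delta$ gives an element $\rho(D)$
of $\Nm\coloneqq\Hom(\Mm,\Z)$ by
$\langle\rho(D),\chi\rangle\coloneqq\ord_D(f_\chi)$. We write
$\Sigma\subseteq\Mm$ for the set of spherical roots and
\begin{align*}
  A\coloneqq\sum_{D\in\Delta}m_DD
\end{align*}
for Brion's anticanonical divisor. Both are recalled in
Section~\ref{sec:background}.

\begin{definition}[{\cite[Definition~1.3]{GH17}}]
  Let $Q^*$ be the set of $\vartheta\in\Mm_\Q$ with
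  $m_D+\langle\rho(D),\vartheta\rangle\ge0$ for all $D\in\Delta$, and
  put
  \begin{align*}
    \wp(X)\coloneqq\sup_{\vartheta\in Q^*\cap\cone(\Sigma)}\
    \sum_{D\in\Delta}\big(m_D-1+\langle\rho(D),\vartheta\rangle\big).
  \end{align*}
\end{definition}

The elements of $\Sigma$ are scaled differently in \cite{GH17}, which
does not affect $\cone(\Sigma)$. This paper gives a new proof of the
following result.

\begin{theorem}
  \label{th:main}
  Let $X$ be a complete spherical variety.
  \begin{enumerate}
  \item If $X$ is isomorphic to a toric variety, then
    $\wp(X)=\dim X-\rank X$.
  \item Otherwise, $\wp(X)\le\dim X-\rank X-1$.
  \end{enumerate}
\end{theorem}

\begin{cor}
  \label{cor:mukai}
  Every $\Q$-factorial Gorenstein spherical Fano variety $X$ satisfies
  $\rho_X(\iota_X-1)\le\dim X$, with equality exactly when
  $X\cong(\Pd^{\iota_X-1})^{\rho_X}$.
\end{cor}

Theorem~\ref{th:main} contains \cite[Conjecture~1.4]{GH17}. Since
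symmetric varieties are spherical (see~\cite[Theorem~26.14]{Tim11}),
it contains the main theorem \cite[Theorem~1.8]{GH17} of that paper,
which is the conjecture for symmetric varieties. The original proof
goes through the classification of symmetric spaces and solves a
linear program in each case. Bravi and Pezzini later treated spherical
varieties with reductive generic isotropy group (see~\cite{BP25}).

The closest earlier work is that of Gagliardi, Hofscheier, and
Pearson, who proved the whole conjecture in two papers. In
\cite{GHP25} they obtain the inequality and part~(2) for
$\Q$-Gorenstein $X$. They construct a log canonical pair and apply the
theorem of Brown, McKernan, Svaldi, and Zong (see~\cite{BMSZ18}),
whose proof uses the minimal model program. In \cite{GHP26} they
remove the $\Q$-Gorenstein hypothesis by an algorithm on colored fans,
and they prove part~(1) by checking $42$ families of
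multiplicity-free spaces. A proof of Conjecture~\ref{conj:mukai}
itself, which concerns smooth varieties, has been announced in
\cite{Ope26}.

Our proof of Theorem~\ref{th:main} uses no classification, no
resolution of singularities, and no result on log canonical pairs. By
linear programming duality, $\wp(X)+|\Delta|$ is the minimum of $w(A)$
over certain additive functions $w$ on Weil divisors, which we call
gauges (Section~\ref{sec:gauges}). The number $w(A)$ can be compared
with the divisor of any logarithmic volume form
(Section~\ref{sec:log}). Blowing up the vertex of the spectrum of the
Cox ring yields a gauge and a form for which the comparison is exact,
and this gives the inequality (Section~\ref{sec:inequality}). If that
form has no zeros, its dual vector fields integrate to a torus action.
Conversely, the invariant form of a toric variety bounds all gauges
from below (Section~\ref{sec:equality}). Corollary~\ref{cor:mukai} is
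deduced separately in Section~\ref{sec:mukai}. No result of
\cite{GH17,GHP25,GHP26} is used.

Several of the ideas have predecessors. The dual linear program occurs
in \cite[Proposition~5.6]{GH17}, and $\wp(X)+|\Delta|$ is read as the
coefficient sum of an anticanonical divisor in \cite{GHP25}. Testing
toricness at the vertex of the Cox ring is the strategy of
\cite{BMSZ18}. Thresholds of the ideal of the vertex play a similar
role in recent work of Pearson and of Moraga (see~\cite{Pea26} and
\cite[Lemma~4.4]{Mor26}). Our use of the normalized blow-up is related
to computations of Mather discrepancies (see~\cite{Ish13,dFT16}), and
Lemma~\ref{lem:toric} is a variant for normal varieties of a theorem
of Winkelmann (see~\cite{Win04}).

\subsection*{List of general notation}
\begin{description}[leftmargin=7em,style=nextline,font=\normalfont]
\item[$n$] the dimension of $X$, which we assume to be positive,
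\item[$d$] the number $n+\rank\Cl(X)$,
\item[$\WDiv(X)$] the group of Weil divisors on $X$,
\item[$\Z^\Delta$] its subgroup of $B$-invariant divisors,
\item[$\Lambda_\Q$] the rational vector space spanned by a lattice
  $\Lambda$.
\end{description}

\section{Spherical varieties and Cox rings}
\label{sec:background}

From now on $X$ is a complete spherical variety with open orbit $G/H$.
An \emph{embedding} is any spherical variety with this open orbit. The
proof of Theorem~\ref{th:main} uses four standard facts about
spherical varieties.

\subsection*{The class group}
The map $\chi\mapsto\Div f_\chi$ gives an exact sequence
\begin{align}
  \label{eq:cl}
  0\to\Mm\to\Z^\Delta\to\Cl(X)\to0
\end{align}
(see~\cite[Proposition~4.1.1]{Bri07}). In particular,
\begin{align}
  \label{eq:d}
  d-|\Delta|=\dim X-\rank X.
\end{align}

\subsection*{The valuation cone}
Let $\Vm$ be the set of $G$-invariant $\Q$-valued valuations of
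$\C(X)$ over $\C$, including the trivial one. The rule
$\langle v,\chi\rangle\coloneqq v(f_\chi)$ identifies $\Vm$ with a
full-dimensional polyhedral cone in $\Nm_\Q$. The spherical roots are
the primitive outer normals of its facets, so
\begin{align*}
  \Vm=\{v\in\Nm_\Q:\langle v,\sigma\rangle\le0
  \text{ for all }\sigma\in\Sigma\}.
\end{align*}
Each nonzero $v\in\Vm$ is a positive multiple of $\ord_E$ for a
$G$-invariant prime divisor $E$ in some embedding
(see~\cite{Bri90,Kno91}).

\subsection*{The volume form}
On any embedding, $\sum m_DD$ is an anticanonical divisor, where $D$
runs through the $B$-invariant prime divisors. Here $m_D=1$ if $D$ is
$G$-invariant. For the remaining $D$, called \emph{colors}, $m_D$ is a
positive integer which is the same for all embeddings
(see~\cite[Proposition~4.1]{Bri97}).

We fix a rational $n$-form $\omega$ with $\Div\omega=-A$ on $X$. It is
unique up to a scalar because $X$ is complete. For every $G$-invariant
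prime divisor $E$ in any embedding we have
\begin{align}
  \label{eq:omega}
  \ord_E\omega=-1.
\end{align}
To see this, apply the formula to an embedding containing the open
orbit of $E$ and all orbits of codimension one of $X$.

\subsection*{The Cox ring}
The Cox ring $\Rm=\bigoplus_{[Z]\in\Cl(X)}H^0(X,\Om_X(Z))$ is a
finitely generated integral domain of dimension $d$. The map
$x\mapsto\Div x$ identifies the monoid of nonzero homogeneous elements
modulo $\C^*$ with the monoid of effective Weil divisors on $X$. The
fractions $x/y$ of homogeneous elements of equal degree form the field
$\C(X)$, and $\Div(x/y)=\Div x-\Div y$. After replacing $G$ by a
finite connected cover, we have a rational action of $G$ on the
algebra $\Rm$ which preserves degrees and satisfies
$\Div(gx)=g\Div x$. All of this allows torsion in $\Cl(X)$
(see~\cite{Bri07} and \cite[Sections~1.5 and~1.6,
Proposition~4.2.3.2, Theorem~4.3.1.5]{ADHL15}).

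A nonzero effective divisor on $X$ is not principal. Hence the
homogeneous components of nonzero degree span a $G$-invariant maximal
ideal $\mf\subseteq\Rm$, the \emph{vertex} of $\Spec\Rm$.

\section{Gauges}
\label{sec:gauges}

In this section we express $\wp(X)$ as a minimum. The point is that
the dual variables of the linear program extend from $\Delta$ to all
prime divisors.

\begin{definition}
  A \emph{gauge} on $X$ is a homomorphism $w\colon\WDiv(X)\to\Q$ such
  that
  \begin{enumerate}
  \item $w(Z)\ge1$ for every prime divisor $Z$,
  \item the function $v_w(f)\coloneqq w(\Div f)$ on $\C(X)^*$ belongs
    to $\Vm$.
  \end{enumerate}
\end{definition}

For instance, the degree is a gauge on a projective space, and its
valuation is trivial.

\begin{prop}
  \label{prop:dual}
  We have $\wp(X)+|\Delta|=\min\{w(A):w\text{ is a gauge on }X\}$.
\end{prop}
\begin{proof}
  For a gauge $w$ and $\vartheta\in Q^*\cap\cone(\Sigma)$ we have
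  \begin{align*}
    \sum_{D\in\Delta}\big(m_D+\langle\rho(D),\vartheta\rangle\big)
    &\le\sum_{D\in\Delta}w(D)
    \big(m_D+\langle\rho(D),\vartheta\rangle\big)\\
    &=w(A)+\langle v_w,\vartheta\rangle\le w(A).
  \end{align*}
  It remains to find a gauge with $w(A)=\wp(X)+|\Delta|$.

  The polyhedron $Q^*$ contains $0$. It is bounded since no $f_\chi$
  with $\chi\ne0$ is regular on $X$. We apply the duality theorem of
  linear programming to the maximum of $\sum_D\rho(D)$ on
  $Q^*\cap\cone(\Sigma)$. It says that this maximum equals
  $\sum_Dm_Dy_D$ for some rational $y_D\ge0$ with
  $\sum_D(1+y_D)\langle\rho(D),\sigma\rangle\le0$ for all
  $\sigma\in\Sigma$. With $w_D\coloneqq1+y_D$, this reads
  \begin{align*}
    w_D\ge1, &&
    v\coloneqq\sum_{D\in\Delta}w_D\rho(D)\in\Vm, &&
    \sum_{D\in\Delta}m_Dw_D=\wp(X)+|\Delta|.
  \end{align*}
  By \eqref{eq:cl}, the group $\WDiv(X)$ is the sum of $\Z^\Delta$ and
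  the group of principal divisors, and their intersection consists of
  the divisors $\Div f_\chi$. The homomorphisms $D\mapsto w_D$ and
  $\Div f\mapsto v(f)$ agree on the intersection. They therefore
  extend to a homomorphism $w\colon\WDiv(X)\to\Q$. We only have to
  show that $w(Z)\ge1$ for every prime divisor $Z$.

  First, $w$ is $G$-invariant. Indeed, for $g\in G$ the function
  $\varphi_g(Z)\coloneqq w(gZ)-w(Z)$ vanishes on principal divisors.
  As $G$ acts trivially on $\Cl(X)$, the map $g\mapsto\varphi_g$ is a
  homomorphism $G\to\Hom(\Cl(X),\Q)$. Its kernel contains $B$ because
  $\Delta$ generates $\Cl(X)$. The kernel then contains all conjugates
  of $B$, so it is $G$.

  Now let $Z=\Div x$ be prime. The homogeneous component of $\Rm$
  containing $x$ is a sum of simple $G$-modules. Hence
  $x=\sum_ig_is_i$ with $g_i\in G$ and $B$-eigenvectors $s_i$ in this
  component. Each $\Div s_i$ is an effective element of $\Z^\Delta$,
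  and it is nonzero since it is linearly equivalent to $Z$. As
  $\sum_ig_is_i/x=1$, some $i$ satisfies $v(g_is_i/x)\le0$. For this
  $i$ we get
  \begin{equation*}
    w(Z)\ge w(g_i\Div s_i)=w(\Div s_i)\ge1.\qedhere
  \end{equation*}
\end{proof}

\section{Logarithmic forms}
\label{sec:log}

We next explain how to estimate $w(A)$ without knowing the $m_D$. A
transcendence basis $t=(t_1,\dots,t_n)$ of $\C(X)$ defines the nonzero
rational form
\begin{align*}
  \Omega_t\coloneqq\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
\end{align*}
A valuation is \emph{monomial} in a family of algebraically
independent elements if its value on each nonzero Laurent polynomial
in them is the least value of a term.

\begin{lemma}
  \label{lem:log}
  Let $E$ be a prime divisor on a normal variety with function field
  $\C(X)$.
  \begin{enumerate}
  \item We have $\ord_E\Omega_t\ge-1$. If $\ord_Et_i=0$ for all $i$,
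    then $\ord_E\Omega_t\ge0$.
  \item If $\ord_E$ is monomial in $t$, then $\ord_E\Omega_t=-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the local ring of $E$, choose a uniformizer $z$ and write
  $t_i=z^{a_i}u_i$ with units $u_i$. Then
  $dt_i/t_i=a_i\,dz/z+du_i/u_i$, which gives (1).

  A monomial substitution from $\mathrm{GL}_n(\Z)$ preserves the
  hypothesis of (2) and changes $\Omega_t$ at most by a sign. So we
  may assume $a_2=\dots=a_n=0$. Then $a_1\ne0$, for otherwise $\ord_E$
  would be trivial on $\C(t)$ and hence on its algebraic extension
  $\C(X)$. Every nonzero polynomial in $t_2,\dots,t_n$ has order $0$,
  so the restrictions $\bar t_2,\dots,\bar t_n$ to $E$ are
  algebraically independent. The residue
  $a_1\bigwedge_{i\ge2}d\bar t_i/\bar t_i$ of $\Omega_t$ along $E$ is
  therefore nonzero.
\end{proof}

\begin{cor}
  \label{cor:compare}
  For every gauge $w$ and every transcendence basis $t$ we have
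  \begin{align*}
    w(A)\ge w(-\Div\Omega_t),
  \end{align*}
  with equality if $v_w$ is monomial in $t$.
\end{cor}
\begin{proof}
  The difference of the two sides is $v_w(\Omega_t/\omega)$, which
  vanishes if $v_w$ is trivial. Otherwise $v_w=c\ord_E$ for some $c>0$
  and some $G$-invariant prime divisor $E$ in an embedding. By
  \eqref{eq:omega} the difference is $c(\ord_E\Omega_t+1)$, and
  Lemma~\ref{lem:log} applies.
\end{proof}

\section{Spherical varieties: the inequality}
\label{sec:inequality}

The upper bound comes from a single gauge, which we construct now.

\begin{prop}
  \label{prop:blowup}
  There are a gauge $w$, a reduced effective divisor $Z$ with
  $w(Z)=d$, and a transcendence basis $t$ of $\C(X)$ such that $v_w$
  is monomial in $t$ and every $\Div t_i$ is supported on $Z$.
\end{prop}
\begin{proof}
  Let $x_1,\dots,x_k$ be nonzero homogeneous generators of $\mf$. The
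  blow-up of $\Spec\Rm$ at $\mf$ is a closed subvariety of
  $\Spec\Rm\times\Pd^{k-1}$. Let $F$ be an irreducible component of
  the exceptional divisor on its normalization. Then $\dim F=d-1$, and
  the map $(x_1:\dots:x_k)\colon F\to\Pd^{k-1}$ is finite. The action
  of $G$ lifts to the normalized blow-up, and it preserves $F$ since
  $G$ is connected. Thus
  \begin{align*}
    \nu\coloneqq\frac{\ord_F}{\min_j\ord_F(x_j)}
  \end{align*}
  is a $G$-invariant valuation of the fraction field of $\Rm$ with
  $\nu\ge1$ on $\mf$. The rule $w(\Div x)\coloneqq\nu(x)$ for
  homogeneous $x$ therefore defines a gauge, and $v_w$ is the
  restriction of $\nu$ to $\C(X)$.

  The image of $F$ in $\Pd^{k-1}$ has dimension $d-1$. After
  renumbering, we may thus assume that $\nu(x_1)=\dots=\nu(x_d)=1$ and
  that $x_2/x_1,\dots,x_d/x_1$ restrict to algebraically independent
  functions on $F$. For a nonzero form $p$ of degree $e$ in $d$
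  variables, the element
  \begin{align*}
    p(x_1,\dots,x_d)=x_1^e\,p(1,x_2/x_1,\dots,x_d/x_1)
  \end{align*}
  then has value $e$. So the value of any nonzero polynomial in
  $x_1,\dots,x_d$ is the least degree of a term. In particular, these
  elements are algebraically independent and $\nu$ is monomial in
  them.

  For $j\le d$ the divisor $Z_j\coloneqq\Div x_j$ is prime because
  $w(Z_j)=1$. These divisors are distinct because no two of
  $x_1,\dots,x_d$ are proportional. Put $Z\coloneqq Z_1+\dots+Z_d$.
  The map $\Z^d\to\Cl(X)$ given by the classes of the $Z_j$ has a
  kernel of rank at least $d-\rank\Cl(X)=n$. Choose $n$ linearly
  independent vectors in this kernel, and let $t_1,\dots,t_n$ be the
  corresponding Laurent monomials in $x_1,\dots,x_d$. They have degree
  $0$, so they lie in $\C(X)$, and their divisors are supported on
  $Z$. Distinct monomials in $t$ are distinct monomials in
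  $x_1,\dots,x_d$. Hence $t$ is a transcendence basis in which $v_w$
  is monomial.
\end{proof}

\begin{cor}
  \label{cor:ineq}
  With $w$, $Z$, and $t$ as in Proposition~\ref{prop:blowup}, the
  divisor $Z'\coloneqq Z+\Div\Omega_t$ is effective, and
  \begin{align*}
    \wp(X)\le\dim X-\rank X-w(Z')\le\dim X-\rank X.
  \end{align*}
\end{cor}
\begin{proof}
  Lemma~\ref{lem:log}(1) shows that $Z'$ is effective.
  Proposition~\ref{prop:dual} and Corollary~\ref{cor:compare} give
  \begin{align*}
    \wp(X)+|\Delta|\le w(A)=w(Z-Z')=d-w(Z'),
  \end{align*}
  and we conclude by \eqref{eq:d}.
\end{proof}

\section{Spherical varieties: the case of equality}
\label{sec:equality}

To finish the proof, we show that $Z'$ can vanish only on a toric
variety.

\begin{lemma}
  \label{lem:toric}
  Let $t$ be a transcendence basis of $\C(X)$, and let $Z$ be a
  reduced effective divisor supporting every $\Div t_i$. If
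  $\Div\Omega_t=-Z$, then $X$ is isomorphic to a toric variety.
\end{lemma}
\begin{proof}
  Let $U\subseteq X$ be the complement of the singular loci of $X$ and
  $Z$. On $U$ the forms $dt_i/t_i$ are sections of the vector bundle
  $\Omega^1_U(\log Z)$. By hypothesis their product generates its
  determinant, so they form a basis. The dual basis consists of vector
  fields $\xi_1,\dots,\xi_n$ on $U$ which are tangent to $Z$ and
  satisfy $\xi_i(t_j)=\delta_{ij}t_j$. Since $X$ is normal and
  $X\setminus U$ has codimension at least $2$, the $\xi_i$ extend to
  derivations of $\Om_X$ preserving the ideal $\Om_X(-Z)$.

  Let $T$ be the identity component of the stabilizer of $Z$ in
  $\Aut(X)$. As $X$ is complete, $T$ is an algebraic group, and its
  Lie algebra consists of the derivations of $\Om_X$ preserving
  $\Om_X(-Z)$ (see~\cite{MO67}). The connected group $T$ preserves
  each component of $Z$ and hence each $\Div t_i$. So it multiplies
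  $t_i$ by a character, and we obtain a homomorphism $T\to(\C^*)^n$.

  The $\xi_i$ show that its differential is surjective. Its kernel
  acts faithfully on $\C(X)$ and fixes $\C(t)$, so it is finite. Hence
  $T$ is a torus of dimension $n$. The orbit of a point of
  $X\setminus Z$ is mapped onto $(\C^*)^n$ by $t$, so it is open in
  $X$. Thus a torus acts faithfully on the normal variety $X$ with an
  open orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Suppose that $X$ is not isomorphic to a toric variety. By
  Lemma~\ref{lem:toric}, the effective divisor $Z'$ of
  Corollary~\ref{cor:ineq} is nonzero. Hence $w(Z')\ge1$, which
  proves~(2).

  Now suppose that $X$ has a toric structure, which need not be
  related to the action of $G$. Let $t$ be a basis of the character
  group of the torus. Then $-\Div\Omega_t$ is the sum of the
  torus-invariant prime divisors, and there are $n+\rank\Cl(X)=d$ of
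  them. By Corollary~\ref{cor:compare}, every gauge satisfies
  $w(A)\ge d$. Proposition~\ref{prop:dual} and \eqref{eq:d} give
  $\wp(X)\ge\dim X-\rank X$. Together with Corollary~\ref{cor:ineq},
  this proves~(1).
\end{proof}

\begin{example}
  Let $X=\{x_0^2+\dots+x_{n+1}^2=0\}\subseteq\Pd^{n+1}$ with $n\ge3$
  and $G=\mathrm{SO}(n+2)$. Then $\rank X=0$, the set $\Delta$
  consists of one hyperplane section $D$, and $A=nD$. In
  Proposition~\ref{prop:blowup} we have $d=n+1$ and $w(D)=1$. We may
  take $Z=\Div(x_1\cdots x_{n+1})$ and $t_i=x_{i+1}/x_1$. Then
  $Z'=\Div x_0$ is the ramification divisor of the projection
  $X\to\Pd^n$, so $w(Z')=1$. As $\wp(X)=n-1$, the bound in
  Theorem~\ref{th:main}(2) is sharp.
\end{example}

\section{The generalized Mukai conjecture}
\label{sec:mukai}

That Theorem~\ref{th:main} implies Corollary~\ref{cor:mukai} is
\cite[Theorem~1.5]{GH17}. We include a proof in terms of gauges.
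Proposition~\ref{prop:coeff} below corresponds to
\cite[Proposition~4.2]{GH17}, which builds on \cite{Cas06,Pas10}, and
the curves in its proof are those studied by Brion and Luna
(see~\cite{Bri93,Bri97,Lun97}). In this section $X$ is a Gorenstein
spherical Fano variety, so $A$ is Cartier and ample.

\begin{lemma}
  \label{lem:rep}
  Let $Y\subseteq X$ be a closed $G$-orbit. Every Cartier divisor $L$
  is linearly equivalent to a unique $B$-invariant divisor $L_Y$ with
  no component containing $Y$. The divisor $A_Y$ is effective and has
  at least $\rho_X$ components.
\end{lemma}
\begin{proof}
  Two such divisors differ by $\Div f_\chi$, where $f_\chi$ restricts
  to a nonzero rational function on $Y$. The flag variety $Y$ has rank
  $0$, so $\chi=0$. This proves uniqueness.

  If $L$ is very ample, its sections vanishing on $Y$ form a proper
  submodule. A $B$-eigenvector in a complementary submodule defines an
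  effective $L_Y$. Taking differences gives $L_Y$ in general, and
  $L\mapsto L_Y$ is an injective homomorphism on $\Pic(X)$.

  For any $L$ and large $k$, the divisors $kA\pm L$ are very ample, so
  $kA_Y\pm L_Y\ge0$. Hence $A_Y$ is effective and its support contains
  that of $L_Y$. Thus $\Pic(X)$ embeds into the free abelian group on
  the components of $A_Y$.
\end{proof}

We choose a smooth complete embedding $X'$ with an equivariant
birational morphism $\pi\colon X'\to X$ such that $X'$ is
\emph{toroidal}, meaning that no color contains a $G$-orbit. We also
fix a maximal torus in $B$. For a simple root $\alpha$, let
$G_\alpha\subseteq G$ be the subgroup generated by the root subgroups
of $\pm\alpha$, and let $\Dm(\alpha)$ be the set of colors of $X'$
which are not $G_\alpha$-invariant. Every color lies in some
$\Dm(\alpha)$. For the existence of $X'$ and the following standard
facts, see \cite{Kno91}, \cite{Lun97,Lun01}, and
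\cite[Sections~29 and~30]{Tim11}.

\begin{enumerate}[label=(T\arabic*)]
\item The embedding $X'$ is given by a smooth fan with support $\Vm$.
  Its rays are generated by the $\rho(E)$ for the $G$-invariant prime
  divisors $E$. Its maximal cones $\Cm$ correspond to the closed
  orbits $Y_\Cm$, and $Y_\Cm\subseteq E$ exactly when
  $\rho(E)\in\Cm$. The complement of the colors is the product of an
  affine space and the toric variety of this fan, with the divisors
  $E$ corresponding to the toric ones. The complement of the
  $B$-invariant prime divisors not containing $Y_\Cm$ is affine.

\item Let $y\in Y_\Cm$ be the fixed point of the opposite Borel
  subgroup. It lies in the open $B$-orbit of $Y_\Cm$. If
  $\Dm(\alpha)\ne\emptyset$, then $C_\alpha\coloneqq G_\alpha y$ is a
  smooth rational curve, and one of the following holds:
  \begin{enumerate}
  \item[($a$)] $\alpha\in\Sigma$, $\Dm(\alpha)=\{D^+,D^-\}$, and
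    $(D^\pm\cdot C_\alpha)=1$,
  \item[($2a$)] $2\alpha\in\Sigma$, $\Dm(\alpha)=\{D\}$, and
    $(D\cdot C_\alpha)=2$,
  \item[($b$)] $\alpha,2\alpha\notin\Sigma$, $\Dm(\alpha)=\{D\}$, and
    $(D\cdot C_\alpha)=1$.
  \end{enumerate}
  A color $D$ occurring in ($a$) or ($2a$) has $\rho(D)\notin\Vm$, and
  every $\sigma\in\Sigma$ with $\langle\rho(D),\sigma\rangle>0$ is
  $\beta$ or $2\beta$ for a simple root $\beta$ with $D\in\Dm(\beta)$.

\item Suppose that $\Cm$ has a facet in $\sigma^\perp$, where
  $\sigma\in\Sigma$ is $\alpha$ or $2\alpha$. The corresponding orbit
  closure is a wonderful variety of rank one, parabolically induced
  from a $G_\alpha$-invariant surface $S$ whose only closed
  $G_\alpha$-orbit is $C_\alpha$. If $\sigma=\alpha$, then
  $S\cong\Pd^1\times\Pd^1$ and $C_\alpha$ is the diagonal. If
  $\sigma=2\alpha$, then $S\cong\Pd^2$ and $C_\alpha$ is a conic.
\end{enumerate}

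\begin{prop}
  \label{prop:coeff}
  For every closed orbit $Y\subseteq X$, each nonzero coefficient of
  $A_Y$ is at least $\iota_X$.
\end{prop}
\begin{proof}
  The set $I\coloneqq\{0\}\cup[\iota_X,\infty)$ is closed under
  addition. By the projection formula, it contains the degree of
  $\pi^*A$ on every rational curve in $X'$. For a maximal cone $\Cm$
  put $L_\Cm\coloneqq\pi^*A_{\pi(Y_\Cm)}$. This $B$-invariant divisor
  is linearly equivalent to $\pi^*A$ and has no component containing
  $Y_\Cm$. Fix a $B$-invariant prime divisor $D$ of $X'$, and let
  $a(\Cm)$ be its coefficient in $L_\Cm$. Every $Y$ is of the form
  $\pi(Y_\Cm)$, so it suffices to prove $a(\Cm)\in I$.

  Let $\Cm'$ be a maximal cone sharing a facet with $\Cm$. Let $E$
  correspond to the ray of $\Cm'$ outside $\Cm$, and let $\chi\in\Mm$
  vanish on the common facet and satisfy
  $\langle\rho(E),\chi\rangle=1$. Comparing coefficients along the
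  rays of $\Cm'$ gives $L_\Cm-L_{\Cm'}=k\Div f_\chi$, where $k$ is the
  coefficient of $E$ in $L_\Cm$. By (T1), $k$ is the degree of $L_\Cm$
  on the toric curve of the common facet, so $k\in I$. Moreover,
  \begin{align*}
    a(\Cm)=a(\Cm')+k\langle\rho(D),\chi\rangle.
  \end{align*}
  If the integer $\langle\rho(D),\chi\rangle$ is positive, then
  $a(\Cm')\in I$ therefore implies $a(\Cm)\in I$.

  Follow the half-line in direction $\rho(D)$ from a general point of
  $\Cm$. By the previous paragraph, we may replace $\Cm$ by the last
  maximal cone which it meets. Then either $\rho(D)\in\Cm$, or $\Cm$
  has a facet in $\sigma^\perp$ for some $\sigma\in\Sigma$ with
  $\langle\rho(D),\sigma\rangle>0$. If $D$ is $G$-invariant, then
  $\rho(D)\in\Vm$ and the first alternative holds. In this case
  $Y_\Cm\subseteq D$, so $a(\Cm)=0$.

  Now let $D\in\Dm(\alpha)$ be a color. A $B$-invariant prime divisor
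  which neither contains $Y_\Cm$ nor belongs to $\Dm(\alpha)$ is
  $G_\alpha$-invariant and misses $y$. It therefore misses $C_\alpha$,
  and it misses $S$ in the situation of (T3). In case ($b$) we obtain
  $a(\Cm)=(L_\Cm\cdot C_\alpha)\in I$.

  In the other cases $\rho(D)\notin\Vm$, so the second alternative
  holds. By (T2) we may choose $\alpha$ such that $D\in\Dm(\alpha)$
  and $\sigma\in\{\alpha,2\alpha\}$, and then (T3) applies. If
  $\sigma=2\alpha$, then $L_\Cm$ has degree $2a(\Cm)$ on the conic
  $C_\alpha$, hence degree $a(\Cm)$ on a line in $S$.

  If $\sigma=\alpha$, say $D=D^+$, then the effective divisors
  $D^\pm|_S$ have degree $1$ on the diagonal. So each is a fiber of a
  projection of $\Pd^1\times\Pd^1$. They belong to different
  projections because $S\setminus(D^+\cup D^-)$ is affine by (T1).
  Hence $L_\Cm$ has degree $a(\Cm)$ on the rational curve $D^-|_S$. In
  both cases $a(\Cm)\in I$.
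\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mukai}]
  By Proposition~\ref{prop:dual} there is a gauge $w$ with
  $w(A)=\wp(X)+|\Delta|$. Choose a maximal cone $\Cm$ containing
  $v_w$, put $Y\coloneqq\pi(Y_\Cm)$, and write $A=A_Y+\Div f_\chi$.
  The divisor $\pi^*A$ is effective, while $\pi^*A_Y$ has coefficient
  $0$ along the rays of $\Cm$. So $\chi$ is nonnegative on $\Cm$.
  Lemma~\ref{lem:rep}, Proposition~\ref{prop:coeff}, and
  Theorem~\ref{th:main} now give
  \begin{align*}
    \iota_X\rho_X\le w(A_Y)\le w(A_Y)+\langle v_w,\chi\rangle
    =\wp(X)+|\Delta|\le d.
  \end{align*}
  As $X$ is $\Q$-factorial, we have $d=\dim X+\rho_X$, which proves
  the inequality.

  If equality holds, then $X$ is toric by Theorem~\ref{th:main}. By
  \cite[Theorem~1(ii)]{Cas06}, a $\Q$-factorial Gorenstein toric Fano
  variety with $\rho_X(\iota_X-1)=\dim X$ is isomorphic to
  $(\Pd^{\iota_X-1})^{\rho_X}$. The converse is clear.
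\end{proof}

\end{document}
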